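\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\boldsymbol{t}_\Sigma}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\tanc}{tanc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Approximation of Dirac operators with $\delta$-shell potentials]{Approximation of Dirac operators with $\boldsymbol{\delta}$-shell potentials in the norm resolvent sense: a short proof and the optimal rate}
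\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short and self-contained proof of a theorem of Behrndt, Holzmann, and Stelzer-Landauer: two and three-dimensional Dirac operators with squeezed electrostatic and Lorentz scalar potentials of strengths $\eta$ and $\tau$ converge in the norm resolvent sense to a Dirac operator with a $\delta$-shell potential if $\sup(\eta^2-\tau^2)<\pi^2/4$. A matrix exponential removes the squeezed potential, and one integration by parts gives a uniform $H^1$-estimate for the resulting operators. The argument also yields the self-adjointness of the limit and improves the known rate $\varepsilon^{1/2-r}$, $r>0$, to $\varepsilon^{1/2}$, which is shown to be optimal.
\end{abstract}

\section{Introduction}

A relativistic spin $1/2$ particle in a field that is concentrated near a curve $\Sigma\subset\R^2$ or a surface $\Sigma\subset\R^3$ is commonly modelled by a Dirac operator with a $\delta$-shell potential, that is, by the formal expression
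\begin{equation*}
H_{\widetilde V\delta_\Sigma}=-i(\alpha\cdot\nabla)+m\beta+\widetilde V\delta_\Sigma ,
\end{equation*}
where $m\in\R$ and $\widetilde V$ is a Hermitian matrix function on $\Sigma$; see, e.g., \cite{AMV14,BHOP20,R22}. To justify this model one has to obtain it as a limit of Dirac operators with bounded potentials. In one dimension this was done in \cite{S89,H97,H99,T20}, and in two and three dimensions strong resolvent convergence was proved in \cite{CLMT21,MP18,Z23}. Norm resolvent convergence in these dimensions is due to Behrndt, Holzmann, and Stelzer-Landauer. They assumed an implicit smallness condition in \cite{BHS23}, and found the sharp condition for electrostatic and Lorentz scalar potentials in \cite{BHS25}; see also \cite{SL25}. The objective of the present paper is an elementary proof of the latter result.

We first describe the setting, which is that of \cite{BHS25}. Let $\theta\in\{2,3\}$ and let $\Sigma=\partial\Omega_+\subset\R^\theta$ be a possibly unbounded $C^2$-hypersurface with unit normal $\nu$, as in Section~\ref{sec_not}~\eqref{it_Sigma}. Put
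\begin{equation*}
\iota(x_\Sigma,t):=x_\Sigma+t\nu(x_\Sigma),\qquad \Omega_\varepsilon:=\iota(\Sigma\times(-\varepsilon,\varepsilon)),
\end{equation*}
and fix $\varepsilon_1>0$ so small that $\iota$ defines coordinates in $\Omega_{\varepsilon_1}$, as in Lemma~\ref{lem_tube}. The strength and the profile of the potential are given by
\begin{equation}\label{eq_V}
V=\eta I_N+\tau\beta,\qquad \eta,\tau\in C^1_b(\Sigma;\R),\qquad d:=\eta^2-\tau^2,
\end{equation}
and
\begin{equation}\label{eq_q}
q\in L^\infty((-1,1);[0,\infty)),\qquad \int_{-1}^1q(s)\,ds=1.
\end{equation}
For $\varepsilon\in(0,\varepsilon_1)$ let $V_\varepsilon(x):=\varepsilon^{-1}q(t/\varepsilon)V(x_\Sigma)$ if $x=\iota(x_\Sigma,t)\in\Omega_\varepsilon$, and $V_\varepsilon(x):=0$ otherwise. The operator
\begin{equation*}
H_{V_\varepsilon}:=-i(\alpha\cdot\nabla)+m\beta+V_\varepsilon,\qquad \dom H_{V_\varepsilon}:=H^1(\R^\theta;\C^N),
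\end{equation*}
is a bounded symmetric perturbation of the free Dirac operator and hence self-adjoint in $L^2(\R^\theta;\C^N)$. The limit operator $H_{\widetilde V\delta_\Sigma}$ acts as $-i(\alpha\cdot\nabla)+m\beta$ separately in $\Omega_+$ and $\Omega_-$. Its domain consists of all $u=u_+\oplus u_-\in H^1(\Omega_+;\C^N)\oplus H^1(\Omega_-;\C^N)$ with
\begin{equation}\label{eq_transmission}
i(\alpha\cdot\nu)(\tr^+u_+-\tr^-u_-)+\frac{\widetilde V}{2}(\tr^+u_++\tr^-u_-)=0,
\end{equation}
where $\widetilde V$ is the rescaled strength
\begin{equation}\label{eq_scaling}
\widetilde V:=\tanc\bigl(\tfrac{\sqrt d}{2}\bigr)V.
\end{equation}
The main result of \cite{BHS25} reads as follows.

\begin{theo}[{\cite[Theorem~2.1]{BHS25}}]\label{theo_BHS}
Let $V$, $q$, and $\widetilde V$ be as in \eqref{eq_V}, \eqref{eq_q}, and \eqref{eq_scaling}, and suppose that
\begin{equation}\label{eq_cond}
\sup_{x_\Sigma\in\Sigma}d(x_\Sigma)<\frac{\pi^2}{4}.
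\end{equation}
Then, given $z\in\C\setminus\R$ and $r\in(0,\frac12)$, one has
\begin{equation*}
\bigl\|(H_{V_\varepsilon}-z)^{-1}-(H_{\widetilde V\delta_\Sigma}-z)^{-1}\bigr\|\le C\varepsilon^{1/2-r}
\end{equation*}
with some $C>0$ for all sufficiently small $\varepsilon>0$.
\end{theo}

The constant $\pi^2/4$ cannot be increased, see \cite[Section~3]{BHS25}. The proof in \cite{BHS25}, which is the only one we know of, takes resolvent formulas and convergence estimates for integral operators from \cite{BHS23} and the self-adjointness of the limit from \cite{R22}. It treats hyperplanes by Fourier analysis, passes to graphs by a parametrix built on an $\varepsilon$-dependent partition of unity, and reaches general $\Sigma$ by a second localization.

In Theorem~\ref{theo_main} we prove Theorem~\ref{theo_BHS} with $r=0$, using none of these tools. We multiply $H_{V_\varepsilon}$ and $H_{\widetilde V\delta_\Sigma}$ from both sides by explicit matrix exponentials. This removes both the potential $V_\varepsilon$ and the transmission condition. What remains are first order operators on the common domain $H^1(\R^\theta;\C^N)$ whose coefficients are uniformly bounded and differ only in $\Omega_\varepsilon$. Testing against their tangential part gives a uniform $H^1$-estimate, and here \eqref{eq_cond} enters as the positivity of $\cos(s\sqrt d)$ for $|s|\le1$. The rate then follows because the $L^2(\Omega_\varepsilon)$-norm of an $H^1$-function is $O(\varepsilon^{1/2})$.

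Several ingredients have predecessors. The matrix exponential is the transfer matrix of the one-dimensional problem. It was used by Hughes \cite{H97,H99} and, closest to the present paper, by Cassano, Lotoreichik, Mas, and Tu\v{s}ek \cite[Section~8]{CLMT21} and by Zreik \cite{Z23} to prove strong resolvent convergence; it also occurs in \cite{BHS23,BHS25}. The test function argument is in the tradition of Rellich identities \cite{R40} and of Friedrichs' symmetrizers \cite{F58}. Our symmetrizer weights the upper and lower spinor components differently, as does the congruence transform which Duran and Pankrashkin \cite{DP26} use for constant $\eta,\tau$. Deriving norm resolvent convergence from a priori estimates is a familiar strategy, see \cite{BCLS19} for the infinite mass limit. The new point is the uniform estimate in Proposition~\ref{prop_elliptic}.

The paper is organized as follows. Section~\ref{sec_not} fixes the notation. In Section~\ref{sec_main} we state and prove the main theorem, deferring the proof of the uniform estimate to Section~\ref{sec_elliptic}. Section~\ref{sec_optimal}, which is not needed for the main theorem, shows that the rate $\varepsilon^{1/2}$ is optimal. The standard properties of $\Omega_\varepsilon$ are verified in Appendix~\ref{sec_tube}.

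\subsection{Notations and assumptions}\label{sec_not}
\begin{enumerate}[(i)]
\item We set $N=2$ if $\theta=2$ and $N=4$ if $\theta=3$. The Dirac matrices $\alpha_1,\dots,\alpha_\theta,\beta\in\C^{N\times N}$ are Hermitian, anticommute pairwise, and have square $I_N$. We write $\alpha\cdot\xi=\sum_j\xi_j\alpha_j$ and $D:=-i(\alpha\cdot\nabla)$.

\item The scalar product $\langle\cdot,\cdot\rangle$ in $\C^n$ is linear in the first argument, and $|\cdot|$ is the Euclidean norm or the induced matrix norm. We abbreviate $L^2=L^2(\R^\theta;\C^N)$ and $H^1=H^1(\R^\theta;\C^N)$. The scalar product in $L^2$ is $(\cdot,\cdot)$, and $\|\cdot\|$ is the norm or the operator norm in $L^2$. By Plancherel's theorem $\|Dw\|=\|\nabla w\|$ for $w\in H^1$.

\item We use $\sinc x=\frac{\sin x}{x}$ and $\tanc x=\frac{\tan x}{x}$, with value $1$ at $x=0$. Only even functions of $\sqrt d$ occur, so the branch of the root is irrelevant.

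\item\label{it_Sigma} The set $\Omega_+\subset\R^\theta$ is open, $\Sigma=\partial\Omega_+$, and $\Omega_-=\R^\theta\setminus\overline{\Omega_+}$. We assume that there are $\varepsilon_0>0$, finitely many functions $\zeta_l\in C^2_b(\R^{\theta-1};\R)$, and rotations $\kappa_l$ such that for every $x\in\Sigma$ the set $\Omega_+$ coincides in $B(x,\varepsilon_0)$ with one of the sets $\{\kappa_l(y',y_\theta):y_\theta<\zeta_l(y')\}$. This covers the hypersurfaces in \cite[Section~1.1]{BHS25}. The normal $\nu$ points into $\Omega_-$.

\item The space $C^k_b$ consists of the $C^k$-functions which are bounded together with their derivatives (tangential ones on $\Sigma$) up to order $k$, and $W^1_\infty$ is the first order $L^\infty$-based Sobolev space. The trace operators on $H^1(\Omega_\pm;\C^N)$ are denoted by $\tr^\pm$. Recall that a function $u_+\oplus u_-$ with $u_\pm\in H^1(\Omega_\pm;\C^N)$ belongs to $H^1$ if and only if $\tr^+u_+=\tr^-u_-$.

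\item Constants $C,c>0$ may depend on $\Sigma$, $\varepsilon_1$, $V$, $m$, and $z$, but not on $\varepsilon$ or on the functions being estimated.
\end{enumerate}

\section{Norm resolvent convergence with rate $\varepsilon^{1/2}$}\label{sec_main}

The following theorem is our main result. It contains Theorem~\ref{theo_BHS}.

\begin{theo}\label{theo_main}
Let $V$, $q$, and $\widetilde V$ be as in \eqref{eq_V}, \eqref{eq_q}, and \eqref{eq_scaling}, and assume \eqref{eq_cond}. Then $H_{\widetilde V\delta_\Sigma}$ is self-adjoint, and for every $z\in\C\setminus\R$ there exists $C>0$ such that
\begin{equation*}
\bigl\|(H_{V_\varepsilon}-z)^{-1}-(H_{\widetilde V\delta_\Sigma}-z)^{-1}\bigr\|\le C\varepsilon^{1/2},\qquad \varepsilon\in(0,\varepsilon_1/2).
\end{equation*}
\end{theo}

The proof rests on two preparatory results. To treat all operators at once, we write $H_\varepsilon:=H_{V_\varepsilon}$ for $\varepsilon>0$, $H_0:=H_{\widetilde V\delta_\Sigma}$, and $\Omega_0:=\emptyset$.

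We regard $t$ as a function of $x=\iota(x_\Sigma,t)\in\Omega_{\varepsilon_1}$ and extend $\nu$, $\eta$, $\tau$ to $\Omega_{\varepsilon_1}$ independently of $t$. By Lemma~\ref{lem_tube} these functions belong to $C^1_b(\Omega_{\varepsilon_1})$ and $\nabla t=\nu$. Let $\chi=\chi_0(t)$, where $\chi_0\in C_c^\infty((-\varepsilon_1,\varepsilon_1);[0,1])$ equals $1$ on $[-\varepsilon_1/2,\varepsilon_1/2]$. Products containing the factor $\chi$ are extended by zero to $\R^\theta$. In $\Omega_{\varepsilon_1}$ we define
\begin{equation*}
X:=iV(\alpha\cdot\nu),\qquad \gamma_j:=\alpha_j-\nu_j(\alpha\cdot\nu),
\end{equation*}
and split $D$ into its normal and tangential parts,
\begin{equation*}
D=D_\perp+D_\parallel,\qquad D_\perp:=-i(\alpha\cdot\nu)\sum_{j=1}^\theta\nu_j\partial_j,\qquad D_\parallel:=-i\sum_{j=1}^\theta\gamma_j\partial_j .
\end{equation*}
For each $j$ the Hermitian matrices $\alpha\cdot\nu$, $\gamma_j$, $\beta$ anticommute pairwise. Therefore
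\begin{equation}\label{eq_algebra}
X^2=-dI_N,\qquad (\alpha\cdot\nu)X^*=-iV=-X(\alpha\cdot\nu),\qquad \gamma_jX^*=X\gamma_j,
\end{equation}
and the exponential series gives, for $s\in\R$,
\begin{gather}
e^{sX}=\cos(s\sqrt d)I_N+s\sinc(s\sqrt d)X,\label{eq_exp}\\
e^{sX}\alpha_je^{sX^*}=\nu_j(\alpha\cdot\nu)+e^{2sX}\gamma_j.\label{eq_conj}
\end{gather}

Let $h(s):=-\frac12+\int_{-1}^sq(s')\,ds'$ for $s\in[-1,1]$. For $\varepsilon\in[0,\varepsilon_1/2)$ we set
\begin{equation*}
Q_\varepsilon:=\begin{cases}h(t/\varepsilon)&\text{in }\Omega_\varepsilon,\\ \mp\frac12&\text{in }\Omega_\pm\setminus\Omega_\varepsilon,\end{cases}
\qquad\qquad M_\varepsilon:=\exp(\chi Q_\varepsilon X^*).
\end{equation*}
By \eqref{eq_q} we have $|Q_\varepsilon|\le\frac12$, so $M_\varepsilon$ and $M_\varepsilon^{-1}$ are bounded uniformly in $\varepsilon$. Finally, for a measurable function $Q:\R^\theta\to[-\frac12,\frac12]$ we define
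\begin{equation}\label{eq_L}
L_Q:=D_\perp+e^{2\chi QX}D_\parallel\quad\text{in }\Omega_{\varepsilon_1},\qquad L_Q:=D\quad\text{elsewhere}.
\end{equation}
The first preparatory result shows that $M_\varepsilon$ removes the singular part of $H_\varepsilon$.

\begin{lemma}\label{lem_gauge}
Let $z\in\C$ and $\varepsilon\in[0,\varepsilon_1/2)$. Then $M_\varepsilon$ maps $H^1$ bijectively onto $\dom H_\varepsilon$, and
\begin{equation*}
T_\varepsilon w:=M_\varepsilon^*(H_\varepsilon-z)M_\varepsilon w=L_{Q_\varepsilon}w+R_\varepsilon w,\qquad w\in H^1,
\end{equation*}
with matrix functions $R_\varepsilon$ such that $|R_\varepsilon|\le C$ and $R_\varepsilon=R_0$ outside $\Omega_\varepsilon$.
\end{lemma}

\begin{proof}
The function $F(x,s):=\exp(s\chi(x)X(x)^*)$ is of class $C^1_b$ on $\R^\theta\times[-\frac12,\frac12]$, and $M_\varepsilon(x)^{\pm1}=F(x,\pm Q_\varepsilon(x))$.

Let $\varepsilon>0$. Then $Q_\varepsilon\in W^1_\infty(\R^\theta)$, with $\nabla Q_\varepsilon=\varepsilon^{-1}q(t/\varepsilon)\nu$ in $\Omega_\varepsilon$ and $\nabla Q_\varepsilon=0$ elsewhere. Hence $M_\varepsilon$ is a bijection of $H^1$. Since $\chi=1$ in $\Omega_\varepsilon$, the derivative of $Q_\varepsilon$ contributes to $D(M_\varepsilon w)$ the term
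\begin{equation*}
-i(\alpha\cdot\nabla Q_\varepsilon)\chi X^*M_\varepsilon w=-V_\varepsilon M_\varepsilon w,
\end{equation*}
where we used \eqref{eq_algebra}. This cancels the potential, and we are left with
\begin{equation}\label{eq_product}
(H_\varepsilon-z)M_\varepsilon w=-i\sum_j\alpha_jM_\varepsilon\partial_jw+\Bigl((m\beta-z)M_\varepsilon-i\sum_j\alpha_j(\partial_{x_j}F)(\cdot,Q_\varepsilon)\Bigr)w.
\end{equation}

Let $\varepsilon=0$. As $Q_0$ is constant in $\Omega_+$ and in $\Omega_-$, multiplication by $M_0$ is a bijection of $H^1(\Omega_+;\C^N)\oplus H^1(\Omega_-;\C^N)$. With $\mu:=\tanc(\sqrt d/2)$, multiplication by $-i(\alpha\cdot\nu)$ turns \eqref{eq_transmission} into
\begin{equation*}
\bigl(I_N+\tfrac\mu2X^*\bigr)\tr^+u_+=\bigl(I_N-\tfrac\mu2X^*\bigr)\tr^-u_-.
\end{equation*}
By \eqref{eq_exp} we have $e^{\pm X^*/2}=\cos(\sqrt d/2)(I_N\pm\frac\mu2X^*)$, and the cosine does not vanish. So \eqref{eq_transmission} is equivalent to $e^{X^*/2}\tr^+u_+=e^{-X^*/2}\tr^-u_-$. This says that the two traces of $M_0^{-1}u$ agree, that is, $M_0^{-1}u\in H^1$. Moreover, the product rule in $\Omega_\pm$ gives \eqref{eq_product} also for $\varepsilon=0$.

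Now multiply \eqref{eq_product} by $M_\varepsilon^*=\exp(\chi Q_\varepsilon X)$. By \eqref{eq_conj} the first sum becomes $L_{Q_\varepsilon}w$. The remaining coefficient $R_\varepsilon(x)$ is uniformly bounded and depends on $\varepsilon$ only through the value $Q_\varepsilon(x)$, which equals $Q_0(x)$ outside $\Omega_\varepsilon$.
\end{proof}

The second preparatory result is a uniform elliptic estimate. It requires no regularity of $Q$ and is proved in Section~\ref{sec_elliptic}.

\begin{proposition}\label{prop_elliptic}
Assume \eqref{eq_cond}. There exists $C>0$ such that for all measurable $Q:\R^\theta\to[-\frac12,\frac12]$ and all $w\in H^1$
\begin{equation*}
\|\nabla w\|\le C\bigl(\|L_Qw\|+\|w\|\bigr).
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
Fix $z\in\C\setminus\R$. By Lemma~\ref{lem_gauge} the operators $T_\varepsilon:H^1\to L^2$ are bounded, and almost everywhere
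\begin{equation}\label{eq_diff}
|M_\varepsilon-M_0|\le C\mathbf 1_{\Omega_\varepsilon},\qquad |(T_\varepsilon-T_0)w|\le C\mathbf 1_{\Omega_\varepsilon}\bigl(|w|+|\nabla w|\bigr).
\end{equation}
The sets $\Omega_\varepsilon$ decrease to the null set $\Sigma$. Hence $M_\varepsilon w\to M_0w$ and $T_\varepsilon w\to T_0w$ in $L^2$ as $\varepsilon\to0$, for every $w\in H^1$.

\textit{Step~1: a priori estimate.} For $\varepsilon>0$ the number
\begin{equation*}
(H_\varepsilon M_\varepsilon w,M_\varepsilon w)=(T_\varepsilon w,w)+z\|M_\varepsilon w\|^2
\end{equation*}
is real. Passing to the limit, it is also real for $\varepsilon=0$, so $H_0$ is symmetric. Thus $|\im z|\,\|M_\varepsilon w\|\le\|(H_\varepsilon-z)M_\varepsilon w\|$ for $\varepsilon\ge0$, which gives $\|w\|\le C\|T_\varepsilon w\|$. Together with Lemma~\ref{lem_gauge} and Proposition~\ref{prop_elliptic} we obtain
\begin{equation}\label{eq_apriori}
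\|w\|_{H^1}\le C\|T_\varepsilon w\|,\qquad w\in H^1,\quad \varepsilon\in[0,\varepsilon_1/2).
\end{equation}

\textit{Step~2: self-adjointness.} By \eqref{eq_apriori} the range of $T_0$ is closed. Let $g\perp\ran T_0$. For $\varepsilon>0$ the operator $H_\varepsilon$ is self-adjoint, so there is $w_\varepsilon\in H^1$ with $T_\varepsilon w_\varepsilon=g$. Then \eqref{eq_diff} and \eqref{eq_apriori} yield
\begin{equation*}
\|g\|^2=\bigl((T_\varepsilon-T_0)w_\varepsilon,g\bigr)\le C\|g\|\,\|g\|_{L^2(\Omega_\varepsilon)}\to0,\qquad\varepsilon\to0.
\end{equation*}
Hence $T_0$ is surjective, and so is $H_0-z$. As $z\in\C\setminus\R$ was arbitrary, $H_0$ is self-adjoint.

\textit{Step~3: convergence.} Given $f,g\in L^2$, define $w,v\in H^1$ by
\begin{equation*}
M_\varepsilon w=(H_\varepsilon-z)^{-1}f,\qquad M_0v=(H_0-\overline z)^{-1}g.
\end{equation*}
By \eqref{eq_apriori} for $z$ and for $\overline z$ we have $\|w\|_{H^1}\le C\|f\|$ and $\|v\|_{H^1}\le C\|g\|$. Since $(f,M_\varepsilon v)=(T_\varepsilon w,v)$ and $(M_0w,g)=(T_0w,v)$,
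\begin{equation*}
\begin{split}
\bigl((H_\varepsilon-z)^{-1}f&-(H_0-z)^{-1}f,g\bigr)=(M_\varepsilon w,g)-(f,M_0v)\\
&=\bigl((M_\varepsilon-M_0)w,g\bigr)+\bigl(f,(M_\varepsilon-M_0)v\bigr)-\bigl((T_\varepsilon-T_0)w,v\bigr).
\end{split}
\end{equation*}
By \eqref{eq_diff} and Lemma~\ref{lem_tube}~(iii) the modulus of the right hand side is at most
\begin{equation*}
C\|w\|_{L^2(\Omega_\varepsilon)}\|g\|+C\bigl(\|f\|+\|w\|_{H^1}\bigr)\|v\|_{L^2(\Omega_\varepsilon)}\le C\varepsilon^{1/2}\|f\|\,\|g\|.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
The same proof gives \cite[Theorem~2.5]{BHS25} with rate $\varepsilon^{1/2}$. There one assumes in addition $\inf_\Sigma|d|>0$, adds the magnetic potential $\pi(\alpha\cdot\nabla Q_\varepsilon)$ to $H_{V_\varepsilon}$, and takes $\widetilde V=-\frac{4}{\mu d}V$, where $\mu=\tanc(\sqrt d/2)$. It suffices to replace $M_\varepsilon$ by $e^{-i\pi Q_\varepsilon}M_\varepsilon$. The derivative of the scalar factor cancels the magnetic potential, so $T_\varepsilon$ is unchanged. The matching condition becomes $e^{X^*/2}\tr^+u_+=-e^{-X^*/2}\tr^-u_-$, and multiplication by the invertible matrix $X^*$ shows that this is equivalent to \eqref{eq_transmission} with the new $\widetilde V$.
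\end{remark}

\section{Optimality of the rate}\label{sec_optimal}

In this section we show that the exponent in Theorem~\ref{theo_main} cannot be improved for any nontrivial potential.

\begin{theo}\label{theo_optimal}
In the situation of Theorem~\ref{theo_main} assume that $V$ does not vanish identically. Then for every $z\in\C\setminus\R$
\begin{equation*}
\liminf_{\varepsilon\to0}\varepsilon^{-1/2}\bigl\|(H_{V_\varepsilon}-z)^{-1}-(H_{\widetilde V\delta_\Sigma}-z)^{-1}\bigr\|>0.
\end{equation*}
\end{theo}

\begin{proof}
Choose $w\in C_c^\infty(\R^\theta;\C^N)$ such that $Vw$ does not vanish identically on $\Sigma$. Put $f:=(H_0-z)M_0w$ and write $(H_\varepsilon-z)^{-1}f=M_\varepsilon w_\varepsilon$. By \eqref{eq_diff},
\begin{equation*}
T_\varepsilon(w_\varepsilon-w)=(M_\varepsilon^*-M_0^*)f-(T_\varepsilon-T_0)w\to0\quad\text{in }L^2,
\end{equation*}
so $w_\varepsilon\to w$ in $H^1$ by \eqref{eq_apriori}. Restricting to $\Omega_\varepsilon$ and using Lemma~\ref{lem_tube}~(iii) we get
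\begin{equation*}
\bigl\|(H_\varepsilon-z)^{-1}f-(H_0-z)^{-1}f\bigr\|\ge\|(M_\varepsilon-M_0)w\|-o(\varepsilon^{1/2}).
\end{equation*}
The substitution $x=\iota(x_\Sigma,\varepsilon s)$ and dominated convergence give
\begin{equation*}
\lim_{\varepsilon\to0}\varepsilon^{-1}\|(M_\varepsilon-M_0)w\|^2=\int_\Sigma\int_{-1}^1\bigl|\bigl(e^{h(s)X^*}-e^{\sign(s)X^*/2}\bigr)w(x_\Sigma)\bigr|^2\,ds\,d\sigma(x_\Sigma).
\end{equation*}
If this integral were zero, letting $s\to0$ from both sides would give $e^{X^*/2}w=e^{-X^*/2}w$ on $\Sigma$. By \eqref{eq_exp} this means $\sinc(\sqrt d/2)X^*w=0$, and hence $Vw=0$ on $\Sigma$, contrary to the choice of $w$.
\end{proof}

\section{The uniform elliptic estimate}\label{sec_elliptic}

In this section we prove Proposition~\ref{prop_elliptic} by testing $L_Qw$ against a weighted version of $D_\parallel w$. If $\tau=0$, then the Hermitian part of $e^{sX}$ is $\cos(s\eta)I_N$, which is positive for $|s|\le1$ by \eqref{eq_cond}, and no weight is needed. In general we use
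\begin{equation}\label{eq_P}
P:=(|d|+\delta)I_N+X^*X=(|d|+\delta)I_N+(\eta I_N-\tau\beta)^2
\end{equation}
with a small constant $\delta>0$. Note that $P$ is a linear combination of $I_N$ and $\beta$ with real coefficients in $W^1_\infty(\Omega_{\varepsilon_1})$.

\begin{lemma}\label{lem_weight}
Assume \eqref{eq_cond}. There exist $\delta,c>0$ such that everywhere in $\Omega_{\varepsilon_1}$
\begin{equation*}
\re\langle Pe^{sX}\xi,\xi\rangle\ge c|\xi|^2,\qquad \xi\in\C^N,\quad s\in[-1,1].
\end{equation*}
\end{lemma}

\begin{proof}
Let $d_-:=\max\{-d,0\}$. From $X^2=-dI_N$ we get $PX=(|d|+\delta)X-dX^*$, and hence $\re\langle PX\xi,\xi\rangle=(2d_-+\delta)\re\langle X\xi,\xi\rangle$. Since
\begin{equation*}
\langle P\xi,\xi\rangle=(|d|+\delta)|\xi|^2+|X\xi|^2\ge2\sqrt{|d|+\delta}\,|X\xi|\,|\xi|,
\end{equation*}
it follows that $|\re\langle PX\xi,\xi\rangle|\le(\sqrt{d_-}+\sqrt\delta)\langle P\xi,\xi\rangle$. Now \eqref{eq_exp} gives
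\begin{equation*}
\re\langle Pe^{sX}\xi,\xi\rangle\ge\Bigl(\cos(s\sqrt d)-|s\sinc(s\sqrt d)|\sqrt{d_-}-C\sqrt\delta\Bigr)\langle P\xi,\xi\rangle,
\end{equation*}
with $C$ independent of $\delta$. The first two terms in the bracket add up to $\cos(s\sqrt d)$ if $d\ge0$ and to $e^{-|s|\sqrt{|d|}}$ if $d<0$. As $d$ is bounded and satisfies \eqref{eq_cond}, both expressions have a positive lower bound. It remains to choose $\delta$ small and to use $\langle P\xi,\xi\rangle\ge\delta|\xi|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_elliptic}]
By density we may assume $w\in C_c^\infty(\R^\theta;\C^N)$. From \eqref{eq_L} and Lemma~\ref{lem_weight}, applied pointwise with $s=2\chi Q$ and $\xi=\chi D_\parallel w$, we obtain
\begin{equation}\label{eq_test}
c\|\chi D_\parallel w\|^2\le\re(L_Qw,\chi^2PD_\parallel w)-\re(D_\perp w,\chi^2PD_\parallel w).
\end{equation}
The last term does not involve $Q$, and we claim that it is of lower order. In fact,
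\begin{equation*}
(D_\perp w,\chi^2PD_\parallel w)=\sum_{j,k=1}^\theta(S_{jk}\partial_jw,\partial_kw),\qquad S_{jk}:=\chi^2\nu_j\gamma_kP(\alpha\cdot\nu).
\end{equation*}
Since $\gamma_k$, $\beta$, and $\alpha\cdot\nu$ are Hermitian and anticommute pairwise, both $\gamma_k(\alpha\cdot\nu)$ and $\gamma_k\beta(\alpha\cdot\nu)$ are skew-Hermitian. By \eqref{eq_P} each $S=S_{jk}$ is therefore skew-Hermitian, with entries in $W^1_\infty(\R^\theta)$. Integrating by parts, the second derivatives of $w$ cancel:
\begin{equation*}
\begin{split}
2\re(S\partial_jw,\partial_kw)&=(S\partial_jw,\partial_kw)-(S\partial_kw,\partial_jw)\\
&=\bigl((\partial_jS)\partial_kw-(\partial_kS)\partial_jw,w\bigr).
\end{split}
\end{equation*}
This is bounded by $C\|\nabla w\|\,\|w\|$, and so \eqref{eq_test} yields
\begin{equation*}
\|\chi D_\parallel w\|^2\le C\bigl(\|L_Qw\|+\|w\|\bigr)\|\nabla w\|.
\end{equation*}
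Finally, $|e^{2\chi QX}-I_N|\le C\chi$ and \eqref{eq_L} give $|Dw-L_Qw|\le C|\chi D_\parallel w|$. Hence
\begin{equation*}
\|\nabla w\|^2=\|Dw\|^2\le2\|L_Qw\|^2+C\bigl(\|L_Qw\|+\|w\|\bigr)\|\nabla w\|,
\end{equation*}
and the assertion follows from Young's inequality.
\end{proof}

\appendix
\section{The tubular neighbourhood}\label{sec_tube}

The facts below are standard, cf.\ \cite[Proposition~2.4]{BHS23} and \cite[Lemma~2.6]{BHS25}. We include a proof because $\Sigma$ may be unbounded.

\begin{lemma}\label{lem_tube}
Let $\Sigma$ be as in Section~\ref{sec_not}~\eqref{it_Sigma}. For every sufficiently small $\varepsilon_1>0$ the following holds.
\begin{enumerate}[\upshape(i)]
\item The map $\iota$ is a $C^1$-diffeomorphism of $\Sigma\times(-\varepsilon_1,\varepsilon_1)$ onto $\Omega_{\varepsilon_1}$. Its differential is bounded and has a bounded inverse, and its Jacobian is $1+O(|t|)$.
\item One has $\Omega_{\varepsilon_1}=\{x:\dist(x,\Sigma)<\varepsilon_1\}$. For $x=\iota(x_\Sigma,t)\in\Omega_{\varepsilon_1}$ one has $\nabla t=\nu(x_\Sigma)$, and $t=\mp\dist(x,\Sigma)$ if $x\in\Omega_\pm$.
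\item $\|w\|_{L^2(\Omega_\varepsilon)}\le C\varepsilon^{1/2}\|w\|_{H^1}$ for all $w\in H^1$ and $\varepsilon\in(0,\varepsilon_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is $\Lambda>0$ such that the Weingarten map $\nu'$ satisfies $|\nu'|\le\Lambda$ and
\begin{equation*}
|\langle x-y,\nu(x)\rangle|\le\Lambda|x-y|^2,\qquad x,y\in\Sigma.
\end{equation*}
The last inequality is Taylor's formula for $\zeta_l$ if $|x-y|<\varepsilon_0$, and is trivial otherwise. Let $2\Lambda\varepsilon_1<1$.

(i) If $\iota(x,t)=\iota(y,s)$ with $|t|,|s|<\varepsilon_1$, then
\begin{equation*}
|x-y|^2=\langle x-y,s\nu(y)-t\nu(x)\rangle\le2\Lambda\varepsilon_1|x-y|^2,
\end{equation*}
so $x=y$ and $t=s$. The differential of $\iota$ maps $(\xi,a)$, with $\xi$ tangential and $a\in\R$, to $(I+t\nu')\xi+a\nu$. Here $(I+t\nu')\xi$ is tangential and $|t\nu'|\le\frac12$. The inverse function theorem gives (i).

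(ii) The formula for the differential shows $\nabla t=\nu$. If $\dist(x,\Sigma)<\varepsilon_1$ and $y\in\Sigma$ is a nearest point, then $x=y\pm\dist(x,\Sigma)\nu(y)$. By injectivity this identifies $\Omega_{\varepsilon_1}$ and gives $|t|=\dist(x,\Sigma)$. In particular, the normal segments meet $\Sigma$ only at $t=0$, so the sign of $t$ is fixed by the orientation of $\nu$.

(iii) For smooth $w$ and $|t|<\varepsilon_1$ the one-dimensional Sobolev inequality gives
\begin{equation*}
|w(\iota(x_\Sigma,t))|^2\le C\int_{-\varepsilon_1}^{\varepsilon_1}\bigl(|w|^2+|\nabla w|^2\bigr)(\iota(x_\Sigma,s))\,ds.
\end{equation*}
Integrate over $\Sigma\times(-\varepsilon,\varepsilon)$, use (i), and conclude by density.
\end{proof}

\end{document}
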